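\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\cH{\mathcal{H}}
\def\se{\subseteq}
\def\phi{\varphi}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}

\begin{document}
\title{First order convergence of rank functions\\ and the number of bases of a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study limits of matroids through the real-valued first order theory of their rank functions.
We prove that the exponential growth rate of the number of bases, and more generally of the Tutte
polynomial $T(x,y)$ for $x,y\ge 1$, is approximated uniformly over all matroids by sentences with
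two blocks of quantifiers. This yields a notion of convergence for arbitrary matroids such that
every sequence has a convergent subsequence, every convergent sequence has a limit object on the
unit interval, and the limit object determines these growth rates. Sentences with one block of
quantifiers correspond to the quotient-convergence of B\'erczi, Borb\'enyi, Lov\'asz and T\'oth.
We show that they do not suffice: whenever $(x-1)(y-1)<1$, and in particular for the number of
bases, there is a quotient-convergent sequence of matroids along which the growth rate oscillates.
\end{abstract}

\section{Introduction}

A theory of combinatorial limits is useful to the extent that important parameters can be read off
from the limit, see the monograph~\cite{lovasz-book}. A model result is the theorem of
Lyons~\cite{lyons} that the number of spanning trees has an exponential growth rate along every
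Benjamini-Schramm convergent sequence of connected graphs with bounded degrees. Bencs and
Csikv\'ari~\cite{bencs} found the growth rates of further evaluations of the Tutte polynomial for
regular graphs of large girth. All of these are parameters of the graphic matroid. Hence, it is
natural to ask for a limit theory of matroids that controls the number of bases and the Tutte
polynomial.

Two general notions of matroid convergence have been proposed. Kardo\v s, Kr\'al', Liebenau and
Mach~\cite{kklm} adapted the first order convergence of Ne\v set\v ril and Ossona de
Mendez~\cite{folim}, with variables ranging over the elements of a matroid. They constructed limit
modelings for matroids of bounded branch-depth representable over a fixed finite field, and they
showed that limit modelings need not exist in general. Modelings are now known to exist for all
monadically stable classes of structures~\cite{bno}. This notion sees only circuits of bounded
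length, so it does not control the number of bases. For instance, a sequence alternating between
the uniform matroids $U_{n,2n}$ and $U_{n,3n}$ converges.

The second notion is the \emph{quotient-convergence} of B\'erczi, Borb\'enyi, Lov\'asz and
T\'oth~\cite{bblt1}. It records, for all partitions of the ground set into a bounded number of
parts, the normalized ranks of the unions of parts. Every quotient-convergent sequence has a
submodular setfunction as a limit~\cite{bblt1}, and graphic matroids of locally-globally convergent
graphs are quotient-convergent~\cite{bblt2}. See~\cite{bblt3} for further examples
and~\cite{bis} for the related theory of measurable matroids.

We combine the two approaches. We use first order formulas, but their variables range over
\emph{subsets} of the ground set, their atomic formulas are the normalized rank and size of a set,
and their quantifiers are $\sup$ and $\inf$. A sequence of matroids is \emph{rank convergent} if
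the value of every such sentence converges (see Subsection~\ref{sub-formulas}). Every sequence has
a rank convergent subsequence. Quotient-convergence is the part of this notion that concerns
sentences with a single block of quantifiers.

The formulas can optimize over subsets, but they have no explicit means of counting them. Our first
result says that they can count nevertheless. We write $|M|$ for the number of elements of a matroid
$M$, $T_M$ for its Tutte polynomial, and $\langle\Phi,M\rangle$ for the value of a sentence $\Phi$
in $M$. Recall that $T_M(1,1)$, $T_M(2,1)$ and $T_M(1,2)$ are the numbers of bases, independent
sets and spanning sets.

\begin{theorem}\label{thm-tutte}
For all reals $x,y\ge 1$ and $\eps>0$, there is a sentence
$$\Phi=\inf_{X_1,\ldots,X_a}\ \sup_{Y_1,\ldots,Y_b}\ \phi,$$
where $\phi$ is a linear combination of ranks and sizes of Boolean expressions in the variables,
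such that every matroid $M$ satisfies
$$\left|\frac{\log T_M(x,y)}{|M|}-\langle\Phi,M\rangle\right|\le\eps .$$
In particular, $|M_n|^{-1}\log T_{M_n}(x,y)$ converges for every rank convergent sequence
$(M_n)_{n\in\N}$ and all $x,y\ge 1$.
\end{theorem}

There is no assumption on representability, width or sparsity, and the sentence $\Phi$ is explicit.
For comparison, the entropy program of Anari, Oveis Gharan and Vinzant~\cite{aov} determines the
number of bases of a matroid of rank $r$ up to a factor of $e^{r}$. Theorem~\ref{thm-tutte} is a
special case of Theorem~\ref{thm-count}, which shows that the logarithm of the partition function of
\emph{any} formula is approximated by formulas.

In contrast to the setting of~\cite{kklm}, limit objects always exist. This follows by standard
methods of continuous model theory~\cite{bbhu}. A \emph{rank modeling} is a non-decreasing
submodular function $\rho$ on the Borel subsets of $[0,1]$ such that $0\le\rho\le\lambda$, where
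$\lambda$ is the Lebesgue measure, and such that every Borel set $X$ has a Borel subset $I$ with
$\lambda(I)=\rho(I)=\rho(X)$.

\begin{theorem}\label{thm-modeling}
For every rank convergent sequence $(M_n)_{n\in\N}$ with $|M_n|\to\infty$, there is a rank modeling
$\rho$ such that $\langle\Phi,\rho\rangle=\lim_{n}\langle\Phi,M_n\rangle$ for every sentence $\Phi$.
In particular, $\rho$ determines $\lim_n|M_n|^{-1}\log T_{M_n}(x,y)$ for all $x,y\ge 1$.
\end{theorem}

Our second main result is that the number of quantifier blocks in Theorem~\ref{thm-tutte} is best
possible. The two earlier notions of convergence do not control the number of bases, even when they
are assumed together.

\begin{theorem}\label{thm-non}
Let $x,y\ge 1$ be reals with $(x-1)(y-1)<1$. There is a sequence $(M_n)_{n\in\N}$ of matroids, with
$|M_n|\to\infty$ and with $r(M_n)/|M_n|$ equal to a positive constant, such that
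\begin{itemize}
\item the value of every sentence with one block of quantifiers converges, and in particular the
      sequence is quotient-convergent,
\item the sequence is first order convergent in the sense of~\cite{kklm}, and
\item the sequence $|M_n|^{-1}\log T_{M_n}(x,y)$ does not converge.
\end{itemize}
\end{theorem}

The proof of Theorem~\ref{thm-tutte} is given in Section~\ref{sect-count} and has two steps. We
first express the logarithm of a partition function as the value of a game against chance with
a bounded number of rounds. This uses a form of the pinning argument
of~\cite{montanari,rt}; related entropy estimates appear in~\cite{agr,austin}. We then replace chance
by a single block of quantifiers. This step borrows from complexity theory, where approximate
counting lies in the polynomial hierarchy~\cite{gs,stockmeyer}. Specifically, we use the random
shifts of Lautemann~\cite{lautemann} and the idea behind Babai's collapse of Arthur-Merlin
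games~\cite{babai}. Theorem~\ref{thm-modeling} is proven in Section~\ref{sect-modeling}, and
Theorem~\ref{thm-non} in Section~\ref{sect-non}.

\section{Notation}

We write $[k]=\{1,\ldots,k\}$, $t^+=\max\{t,0\}$ and $t^-=\max\{-t,0\}$. Logarithms are natural and
$0^0=1$. A setfunction $f$ is \emph{$L$-Lipschitz} if $|f(X)-f(Y)|\le L|X\triangle Y|$ for all $X$
and $Y$.

\subsection{Matroids and submodular functions}

We follow the terminology of~\cite{oxley}. All matroids are finite and non-empty. The Tutte
polynomial of a matroid $M$ with ground set $E$ and rank function $r$ is
$$T_M(x,y)=\sum_{S\se E}(x-1)^{r(E)-r(S)}(y-1)^{|S|-r(S)} .$$
It has non-negative coefficients and total degree at most $|M|$. Therefore,
\begin{equation}\label{eq-shift}
T_M(x,y)\le T_M(x+\delta,y+\delta)\le(1+\delta)^{|M|}\,T_M(x,y)
\qquad\text{for $x,y\ge 1$ and $\delta\ge 0$.}
\end{equation}

A setfunction $f$ is \emph{submodular} if $f(X)+f(Y)\ge f(X\cap Y)+f(X\cup Y)$ for all $X,Y$, and
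\emph{supermodular} if $-f$ is submodular. On a finite set, it is enough to check the inequality
when $|X\setminus Y|=|Y\setminus X|=1$. A convex function of $|X\cap F|$, where $F$ is fixed, is
supermodular. The next two facts are standard, see~\cite{edmonds,lovasz83}.

\begin{proposition}\label{p-min}
Suppose that $f-g$ is non-decreasing. If $f$ and $g$ are submodular, then so is $\min\{f,g\}$.
If $f$ and $g$ are supermodular, then so is $\max\{f,g\}$.
\end{proposition}

\begin{proposition}\label{p-matroid}
Let $\cH$ be a partition of a finite set $E$, and let $\psi$ be a non-negative integer-valued
submodular function on the subsets of $\cH$. Then
$$r(S)=\min\Big\{|S|,\ \min_{H\se\cH}\Big(\psi(H)+\sum_{h\in\cH\setminus H}|S\cap h|\Big)\Big\}$$
is the rank function of a matroid on $E$.
\end{proposition}

\begin{proof}
The expression in the parentheses is submodular in the pair $(S,H)$, so its minimum over $H$ is
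submodular in $S$. This minimum is a non-negative integer that grows by $0$ or $1$ when an element is
added to $S$. Proposition~\ref{p-min} now yields the rank axioms.
\end{proof}

\subsection{Rank formulas}\label{sub-formulas}

A \emph{term} is a Boolean expression in set variables and the constants $\emptyset$ and $E$. The
\emph{atomic formulas} are $\rho(t)$ and $\lambda(t)$, where $t$ is a term. \emph{Formulas} are
obtained from atomic formulas by real linear combinations, $\max$, $\min$, and the quantifiers
$\sup_X$ and $\inf_X$. A \emph{sentence} is a formula without free variables. It has \emph{one block
of quantifiers} if it is $\sup_{X_1,\ldots,X_a}\phi$ or $\inf_{X_1,\ldots,X_a}\phi$ with $\phi$
quantifier-free.

In a matroid $M$, the variables range over subsets of the ground set, $\rho(X)=r(X)/|M|$ and
$\lambda(X)=|X|/|M|$. In a rank modeling, they range over Borel sets. In both cases,
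$|\rho(X)-\rho(Y)|\le\lambda(X\triangle Y)$. By induction, every formula $\phi$ is bounded, and
replacing one argument $X$ by $Y$ changes its value by at most $L\lambda(X\triangle Y)$; the bound and
$L$ depend on $\phi$ only. Every formula is a uniform limit of formulas with rational coefficients,
and there are countably many of these. Hence, every sequence of matroids has a rank convergent
subsequence. The rank function of the dual matroid is given by a formula, so rank convergence is
preserved by duality.

Formulas can quantify over maps from $E$ to a fixed finite set $[a]$. Indeed, sets
$X_1,\ldots,X_{a-1}$ encode the map that sends $e$ to the least $i$ with $e\in X_i$, or to $a$ if
there is no such $i$. Every map arises in this way, and the preimage of each value is a term.

A \emph{$k$-quotient} of $M$ is a vector $\big(\rho(F^{-1}(K))\big)_{K\se[k]}$, where
$F:E\to[k]$. A sequence of matroids is \emph{quotient-convergent}~\cite{bblt1} if, for every $k$, the
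sets of $k$-quotients form a Cauchy sequence in the Hausdorff distance. (One can also normalize the
rank by $r(M)$. This makes no difference in Theorem~\ref{thm-non}.) The $\ell_\infty$-distance from a
fixed vector to the set of $k$-quotients is a sentence with one block of quantifiers. Since all
$k$-quotients lie in a fixed cube, the convergence of these sentences implies
quotient-convergence.

\subsection{Entropy and concentration}

We write $\Ent$ for the Shannon entropy, $\KL$ for the relative entropy, and
$\eta(t)=-t\log t-(1-t)\log(1-t)$. We use the following well-known results.
\begin{itemize}
\item[(F1)] If $Y$ is a random element of a finite set and $g$ is a real function on this set, then
$\Ent(Y)+\E g(Y)\le\log\sum_y e^{g(y)}$. Equality holds if the distribution of $Y$ is proportional to
$e^{g}$.
\item[(F2)] (Marton~\cite{marton}) If $\mu$ and $\pi$ are distributions on the subsets of an
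$n$-element set and $\pi$ is a product distribution, then they have a coupling $(Y,Y')$ with
$\E|Y\triangle Y'|\le\sqrt{n\KL(\mu\|\pi)/2}$.
\item[(F3)] (McDiarmid~\cite{mcdiarmid}) Let $F$ be a function of $n$ independent random variables
such that changing any one of them changes $F$ by at most $c$. Then each of the events $F\ge\E F+t$
and $F\le\E F-t$ has probability at most $\exp(-2t^2/(nc^2))$.
\item[(F4)] (\cite[Chapter 11]{cover}) Let $\nu$ and $\nu'$ be distributions on an $a$-element set
such that $m\nu'$ is integer-valued. Then $m$ independent samples from $\nu$ have empirical
distribution $\nu'$ with probability at least $(m+1)^{-a}e^{-m\KL(\nu'\|\nu)}$.
\end{itemize}

\section{Definability of counting}\label{sect-count}

The aim of this section is the following theorem.

\begin{theorem}\label{thm-count}
For every formula $\phi(X,\bar Z)$ and every $\eps>0$, there is a formula $\Phi(\bar Z)$ such that
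$$\Big|\frac1{|M|}\log\sum_{X\se E}e^{|M|\phi(X,\bar Z)}-\Phi(\bar Z)\Big|\le\eps$$
for every matroid $M$ with ground set $E$ and every tuple $\bar Z$ of subsets of $E$. The formula
$\Phi$ consists of a block of infima and a block of suprema, followed by a linear combination of
sizes of terms and of formulas $\phi(t,\bar Z)$, where $t$ is a term.
\end{theorem}

In the next two subsections, $E$ is a set of $n\ge 1$ elements, $f$ is an $L$-Lipschitz function on
the subsets of $E$ with $L\ge 1$, and $k\ge 2$ is an integer. We set $Z(f)=\sum_{X\se E}e^{f(X)}$.

\subsection{Sampling in rounds}

A \emph{schedule} is a partition $(P_1,\ldots,P_k)$ of $E$, possibly with empty parts. A
\emph{bias} is a map $p:E\to\{0,\ldots,k\}$, and a \emph{labeling} is a map
$u:E\to\{0,\ldots,k-1\}$. Labelings are added modulo $k$. Given a schedule, let
$$P_j[u<p]=\{e\in P_j:u(e)<p(e)\}\qquad\text{and}\qquad
\eta_j(p)=\sum_{e\in P_j}\eta\big(p(e)/k\big).$$
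If $u$ is a uniformly random labeling, then $P_j[u<p]$ contains each $e\in P_j$ independently with
probability $p(e)/k$, and its entropy is $\eta_j(p)$.

We define functions $V_j$ on the subsets of $P_1\cup\cdots\cup P_j$ by $V_k=f$ and
$$V_{j-1}(X)=\max_p\Big(\eta_j(p)+\E_u V_j\big(X\cup P_j[u<p]\big)\Big).$$
By induction, each $V_j$ is $L$-Lipschitz. Let $V(f)$ be the maximum of $V_0(\emptyset)$ over all
schedules.

\begin{lemma}\label{l-rounds}
It holds that $\log Z(f)-4Ln/\sqrt k\le V(f)\le\log Z(f)$.
\end{lemma}

\begin{proof}
Fix any schedule. By (F1) and downward induction on $j$, the value $V_j(X)$ is at most
$\log\sum_Ye^{f(X\cup Y)}$, where $Y$ ranges over the subsets of $P_{j+1}\cup\cdots\cup P_k$. This
gives the upper bound.

For the lower bound, let $S$ be a random subset of $E$ with distribution proportional to $e^f$, and
let $\xi_e$ be the indicator of $e\in S$. Given a schedule, write $S_j=S\cap P_j$ and
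$S_{\le j}=S_1\cup\cdots\cup S_j$, and set
$$\Delta_j=\sum_{e\in P_j}\Ent(\xi_e\mid S_{\le j-1})-\Ent(S_j\mid S_{\le j-1}).$$
We claim that some schedule satisfies $\sum_j\Delta_j\le(n/k)\log 2$. Order $E$ uniformly at random
as $e_1,\ldots,e_n$, and cut this order at fixed positions into $k$ intervals $P_1,\ldots,P_k$, each
with at most $\lceil n/k\rceil$ elements. Let $a_i$ be the average of
$\Ent(\xi_{e_i}\mid\xi_{e_1},\ldots,\xi_{e_{i-1}})$ over all orders. Conditioning does not increase
entropy, so $\log 2\ge a_1\ge\cdots\ge a_n\ge 0$. If $P_j=\{e_s,\ldots,e_t\}$, then symmetry and the
chain rule show that the average of $\Delta_j$ is
$$\sum_{i=s}^t(a_s-a_i)\le(t-s)(a_s-a_t)\le\frac nk(a_s-a_t).$$
The claim follows by summing over $j$. Fix such a schedule.

Let $X$ be a possible value of $S_{\le j-1}$, and let $\mu$ be the conditional distribution of $S_j$
given $S_{\le j-1}=X$. Let $q(e)$, $e\in P_j$, be the marginals of $\mu$, and let $\pi$ be the product
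distribution with these marginals. Then $\KL(\mu\|\pi)=\sum_e\eta(q(e))-\Ent(\mu)$, and the
expectation of this quantity over $X$ is $\Delta_j$. Choose the bias $p(e)=\lfloor kq(e)\rfloor$ on
$P_j$. We have
$$\eta_j(p)\ge\sum_{e\in P_j}\eta(q(e))-|P_j|\eta(1/k)\ge\Ent(\mu)-|P_j|\eta(1/k).$$
The set $P_j[u<p]$ can be coupled with a sample from $\pi$ so that their expected distance is at most
$|P_j|/k$. Since $V_j$ is $L$-Lipschitz, (F2) gives
$$V_{j-1}(X)\ge\Ent(\mu)+\E_{Y\sim\mu}V_j(X\cup Y)
-L\sqrt{|P_j|\KL(\mu\|\pi)/2}-|P_j|\big(L/k+\eta(1/k)\big).$$
We take the expectation over $X$ and use the concavity of the square root to obtain
\begin{align*}
\E V_{j-1}(S_{\le j-1})\ge{}&\Ent(S_j\mid S_{\le j-1})+\E V_j(S_{\le j})\\
&-L\sqrt{|P_j|\Delta_j/2}-|P_j|\big(L/k+\eta(1/k)\big).
\end{align*}
Summing over $j$ and applying the Cauchy-Schwarz inequality yields
$$V_0(\emptyset)\ge\Ent(S)+\E f(S)-Ln\sqrt{\frac{\log 2}{2k}}-\frac{Ln}k-n\eta(1/k).$$
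The first two terms add up to $\log Z(f)$ by (F1). The lemma follows since
$\eta(1/k)\le(1+\log k)/k\le 2/\sqrt k$.
\end{proof}

\subsection{Removing randomness}

Let $d=k^6$, and let $U=(u_1,\ldots,u_d)$ be a tuple of labelings. We replace the random labeling by
a shifted member of $U$. Given a schedule, set $V^U_k=f$ and
$$V^U_{j-1}(X)=\max_{p,t}\Big(\eta_j(p)+\frac1d\sum_{i=1}^dV^U_j\big(X\cup P_j[u_i+t<p]\big)\Big),$$
where $p$ ranges over biases and $t$ over labelings. Let $V^U(f)$ be the maximum of
$V^U_0(\emptyset)$ over all schedules.

\begin{lemma}\label{l-derandomize}
It holds that $V(f)\le\min_UV^U(f)\le V(f)+Ln/k$.
\end{lemma}

\begin{proof}
Fix $U$ and a schedule. If $t$ is a uniformly random labeling, then so is each $u_i+t$. The maximum
over $t$ is at least the average over $t$, so downward induction gives $V^U_j\ge V_j$ for all $j$.
This proves the first inequality.

Now choose $u_1,\ldots,u_d$ independently and uniformly at random. Fix a schedule, an index $j$, a set
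$X\se P_1\cup\cdots\cup P_{j-1}$, a bias $p$ and a labeling $t$. The average
$$\frac1d\sum_{i=1}^dV_j\big(X\cup P_j[u_i+t<p]\big)$$
is a function of $dn$ independent labels, and each label affects it by at most $L/d$. Its expectation
is $\E_uV_j(X\cup P_j[u<p])$. By (F3), it exceeds its expectation by $Ln/k^2$ or more with probability
at most $\exp(-2dn/k^4)=\exp(-2k^2n)$. The number of choices that we have fixed is at most
$$k^n\cdot k\cdot 2^n\cdot(k+1)^n\cdot k^n\le(k+1)^{5n}<\exp(2k^2n).$$
So there is a tuple $U$ for which none of these events occurs. For this $U$ and every schedule,
downward induction gives $V^U_j\le V_j+(k-j)Ln/k^2$. The case $j=0$ is the second inequality.
\end{proof}

\subsection{Construction of the sentence}

\begin{proof}[Proof of Theorem~\ref{thm-count}]
There is $L\ge 1$, depending only on $\phi$, such that $f(X)=|M|\phi(X,\bar Z)$ is $L$-Lipschitz.
Choose $k\ge 2$ with $4L/\sqrt k\le\eps$. By Lemmas~\ref{l-rounds} and~\ref{l-derandomize},
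$$\big|\log Z(f)-\min_UV^U(f)\big|\le\eps|M| .$$
It remains to unfold the recursion that defines $V^U(f)$. Consider a bias $p_v$ and a labeling $t_v$
for every word $v$ of length less than $k$ over the alphabet $[d]$. For a word
$w=w_1\cdots w_k\in[d]^k$, let $w(j)=w_1\cdots w_{j-1}$ and
$$X_w=\bigcup_{j=1}^kP_j\big[u_{w_j}+t_{w(j)}<p_{w(j)}\big].$$
Different summands in the recursion are maximized over disjoint sets of variables. Hence, all the
maxima can be moved to the front, and
$$\frac{\min_UV^U(f)}{|M|}=\min_{U}\ \max_{(P_j),\,(p_v),\,(t_v)}\
\frac1{d^k}\sum_{w\in[d]^k}\Big(\phi(X_w,\bar Z)+\sum_{j=1}^k\frac{\eta_j(p_{w(j)})}{|M|}\Big).$$
The minimum and the maximum range over a fixed number of maps from $E$ to fixed finite sets. Encode
these maps by set variables as in Subsection~\ref{sub-formulas}. Then each $X_w$ is a term, and
$$\frac{\eta_j(p)}{|M|}=\sum_{i=0}^k\eta(i/k)\,\lambda\big(P_j\cap p^{-1}(i)\big).$$
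So the right side is a formula $\Phi(\bar Z)$ of the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tutte}]
Set $\delta=\eps/2$ and
$$\phi(X)=\big(\rho(E)-\rho(X)\big)\log(x+\delta-1)+\big(\lambda(X)-\rho(X)\big)\log(y+\delta-1).$$
Then $\sum_Xe^{|M|\phi(X)}=T_M(x+\delta,y+\delta)$. Apply Theorem~\ref{thm-count} with error
$\eps/2$ and use~\eqref{eq-shift}. Along a rank convergent sequence, $|M_n|^{-1}\log T_{M_n}(x,y)$ is
therefore a uniform limit of convergent sequences, and so it converges.
\end{proof}

\section{Limits of rank convergent sequences}\label{sect-modeling}

The construction is the usual combination of an ultraproduct with the downward
L\"owenheim-Skolem theorem~\cite{bbhu}. We include the details for completeness.

\begin{proof}[Proof of Theorem~\ref{thm-modeling}]
Let $\mathfrak B$ be the Boolean algebra of all sequences $(X_n)_{n\in\N}$, where $X_n$ is a set of
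elements of $M_n$. Fix a non-principal ultrafilter on $\N$. Define the value of a formula at a tuple
from $\mathfrak B$ as the limit of its values in $M_n$ along the ultrafilter. Maximizers can be chosen
separately in each $M_n$. Therefore, the value of $\sup_X\phi$ is the maximum of the values of $\phi$
over $X\in\mathfrak B$, and similarly for $\inf_X\phi$.

There is a countable subalgebra $\mathfrak A\se\mathfrak B$ that contains such a maximizer and such a
minimizer for every formula with rational coefficients and every tuple of parameters from
$\mathfrak A$. By induction, restricting the quantifiers to $\mathfrak A$ does not change the values of
these formulas. By approximation, the same holds for all formulas. Identify the members of
$\mathfrak A$ at distance zero with respect to $\lambda(X\triangle Y)$ and take the metric completion.
The result is a separable probability algebra, and $\rho$ extends to it by continuity. Since formulas
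are Lipschitz, their values are again unchanged. The sentence
$\sup_X\inf_Y|\lambda(X\cap Y)-\lambda(X)/2|$ has value at most $1/|M_n|$ in $M_n$, so the algebra has
no atoms. Hence, it is isomorphic to the algebra of Borel subsets of $[0,1]$ modulo null
sets~\cite[Section 41]{halmos}.

We have obtained a non-decreasing submodular function $\rho$ on the Borel sets, with
$0\le\rho\le\lambda$, that gives the correct value to every sentence. It remains to show that every
Borel set has a basis. Let $\delta(X,Y)=\lambda(Y)+\rho(X)-2\rho(X\cap Y)\ge 0$. In a finite matroid,
extending a basis of $X\cap Y$ to a basis $I$ of $X$ gives $\delta(X,I)=0$ and
$\lambda(I\triangle Y)\le\delta(X,Y)$. So the sentence
$$\sup_{X,Y}\ \inf_I\ \max\big\{\delta(X,I),\ \lambda(I\triangle Y)-\delta(X,Y)\big\}$$
has value zero in each $M_n$, and also in $\rho$. Given a Borel set $X$, we can thus find Borel sets
$I_1,I_2,\ldots$ with $\delta(X,I_j)\le 2^{-j}$ and $\lambda(I_j\triangle I_{j+1})\le 2^{1-j}$. They
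converge in measure to a set $I$ with $\delta(X,I)=0$, and $X\cap I$ is the required subset of $X$.

Finally, $\lim_n|M_n|^{-1}\log T_{M_n}(x,y)$ differs from $\langle\Phi,\rho\rangle$ by at most $\eps$,
where $\Phi$ is the sentence from Theorem~\ref{thm-tutte}.
\end{proof}

\section{Non-convergence for quotient-convergent sequences}\label{sect-non}

In this section, we prove Theorem~\ref{thm-non}. We construct matroids $M_0,M_1,\ldots$ such that
$M_{J+1}$ has two copies of each element of $M_J$, and doubling a set doubles its rank. This alone
forces quotient-convergence.

Informally, the construction works as follows. The ground set is divided into gadgets, each with two
halves, and a typical basis is heavy in some of the halves. The events that the two halves of one
gadget are heavy are negatively correlated. On the other hand, halves of the two copies of a gadget
behave independently. So a typical basis of $M_{J+1}$ can be distinguished from every doubled set,
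and we add a rank constraint that uses this difference to destroy almost all bases. Further doublings
make the constraint harmless to typical bases, and the process can be repeated. The main difficulty
is to accommodate unboundedly many such constraints in one submodular function.

\subsection{A supermodular function with many scales}\label{sub-scales}

Let $Q$, $\ell$ and $m_0$ be positive integers and let $w_0\in[0,2]$. We assume that $4Q$ divides
$m_0$ and that $w_0m_0$ is an integer; the values will be chosen later. Set $L=4Q^2$.

For $J\ge 0$, let $I_J=[m_0]\times\{0,1\}^J$ and $m=|I_J|=m_02^J$. For $0\le j\le J$, a \emph{cell of
level $j$} is a maximal subset of $I_J$ whose members agree in the coordinate from $[m_0]$ and in the
first $j$ bits. If $C$ is a cell of level $j\ge 1$, then $C'$ denotes the cell obtained by flipping the
$j$-th bit. Let $\cH_J=I_J\times\{a,b\}$. For $H\se\cH_J$, write $A=\{i:(i,a)\in H\}$ and
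$B=\{i:(i,b)\in H\}$, and define
\begin{align*}
\beta(H)&=|A\cap B|, &
d_j(H)&=\sum_{C\text{ of level }j}\big(|A\cap C|+|B\cap C'|-|C|\big)^+,\\
w(H)&=|H|-w_0m, &
y_j(H)&=d_j(H)-\beta(H),
\end{align*}
where $j\in[J]$. The functions $\beta$, $d_j$ and $|w|$ are supermodular. Adding an element to $H$
increases each of $\beta$ and $d_j$ by $0$ or $1$, so $y_j$ is $1$-Lipschitz. Let $\Lambda_J$ be the
set of multiples of $\ell+1$ in $[J]$, and set
$$g_j=\big(y_j-m/Q-|w|\big)^+,\qquad g_*=\beta+|w|,\qquad
G_J=Q^2g_*+\sum_{j\in\Lambda_J}g_j .$$

Let $A_j:I_J\to[0,1]$ be the function that equals $|A\cap C|/|C|$ on each cell $C$ of level $j$. We
use the norm $\|F\|^2=m^{-1}\sum_iF(i)^2$. The function $A_j$ is the orthogonal projection of the
indicator of $A$ onto the functions that are constant on the cells of level $j$. Therefore, every
$J'\le J$ and every constant $t$ satisfy
\begin{equation}\label{eq-energy}
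\sum_{j=1}^{J'}\|A_j-A_{j-1}\|^2=\|A_{J'}-A_0\|^2\le\|A_{J'}-t\|^2 .
\end{equation}

\begin{lemma}\label{l-active}
For every $H\se\cH_J$ and $j\in[J]$, it holds that $y_j(H)\le m\|A_j-A_{j-1}\|$. In particular,
$y_j(H)>m/(2Q)$ for at most $Q^2$ indices $j$.
\end{lemma}

\begin{proof}
Since $|A\cap C'|+|B\cap C'|-|C|\le|A\cap B\cap C'|$, the summand of $d_j(H)$ indexed by $C$ is at most
$(|A\cap C|-|A\cap C'|)^++|A\cap B\cap C'|$. Summing over $C$ gives
$$y_j(H)\le\sum_C\big(|A\cap C|-|A\cap C'|\big)^+=\sum_{i\in I_J}|A_j(i)-A_{j-1}(i)|
\le m\|A_j-A_{j-1}\| .$$
By~\eqref{eq-energy} with $t=1/2$, the squares of these norms add up to at most $1/4$. This gives the
second assertion.
\end{proof}

\begin{lemma}\label{l-super}
The function $G_J$ is non-negative, integer-valued, supermodular and $L$-Lipschitz.
\end{lemma}

\begin{proof}
The first two properties are clear. For each $j$, we have
$$g_j+g_*=\max\big\{\beta-w,\ d_j-m/Q,\ \beta+w\big\}.$$
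The three functions on the right are supermodular. The differences between consecutive ones are
$w+y_j-m/Q$ and $w-y_j+m/Q$, and these are non-decreasing because $y_j$ is $1$-Lipschitz. Two
applications of Proposition~\ref{p-min} show that $g_j+g_*$ is supermodular.

Fix $H$ and distinct $h,h'\notin H$. Let $\Lambda'$ be the set of those $j\in\Lambda_J$ for which $g_j$
is non-zero on at least one of the sets $H$, $H\cup\{h\}$, $H\cup\{h'\}$ and $H\cup\{h,h'\}$. Every
$j\in\Lambda'$ satisfies $y_j(H)>m/Q-2\ge m/(2Q)$, so $|\Lambda'|\le Q^2$ by Lemma~\ref{l-active}. On
these four sets, $G_J$ agrees with the supermodular function
$$\big(Q^2-|\Lambda'|\big)g_*+\sum_{j\in\Lambda'}(g_j+g_*).$$
Hence, $G_J$ is supermodular. Finally, $g_*$ and each $g_j$ are $2$-Lipschitz. By the same argument,
at most $Q^2$ of the functions $g_j$ change when an element is added to $H$. So $G_J$ is
$4Q^2$-Lipschitz.
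\end{proof}

Let $\tau$ be the involution of $\cH_{J+1}$ that flips the last bit. The $\tau$-invariant subsets of
$\cH_{J+1}$ are exactly the sets $\widetilde H$ consisting of both extensions of each member of a set
$H\se\cH_J$.

\begin{lemma}\label{l-double}
The function $G_{J+1}$ is $\tau$-invariant, and $G_{J+1}(\widetilde H)=2G_J(H)$ for every
$H\se\cH_J$.
\end{lemma}

\begin{proof}
The map $\tau$ preserves $\beta$, $w$ and every summand of $d_j$ for $j\le J$, and it permutes the
summands of $d_{J+1}$. Passing from $H$ to $\widetilde H$ doubles $m$, $\beta$, $w$ and $d_j$ for
$j\le J$. Moreover, $d_{J+1}(\widetilde H)=\beta(\widetilde H)$, and so $g_{J+1}(\widetilde H)=0$.
\end{proof}

\subsection{Construction of the matroids}

Fix $x,y\ge 1$ with $(x-1)(y-1)<1$. Choose $z>y-1$ with $(x-1)z<1$, and set $\theta=(x-1)z$ and
$\theta'=(y-1)/z$. Both $\theta$ and $\theta'$ lie in $[0,1)$. Every matroid $M$ of rank $R$ satisfies
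\begin{equation}\label{eq-tutte}
T_M(x,y)=z^{-R}\sum_{S}z^{|S|}\,\theta^{R-r(S)}\,\theta'^{\,|S|-r(S)} .
\end{equation}

Let $\xi_1$ and $\xi_2$ be independent standard normal variables, and let $\Omega$ be the event
$\xi_1^-+\xi_2^-\le 1$. Set $\alpha=\Pr(\xi_1\ge-1)$ and $\omega=\Pr(\Omega)$. The event $\Omega$ is
contained in the event $\xi_1,\xi_2\ge-1$, and their difference has positive probability. Hence,
$\omega<\alpha^2$, and
$$\gamma:=\Pr(\xi_1>0\mid\Omega)^2-\Pr(\xi_1,\xi_2>0\mid\Omega)
=\frac{\alpha^2}{4\omega^2}-\frac1{4\omega}>0 .$$
We fix an integer $Q>3/\gamma$ and an integer $\ell\ge 1$ with $2^\ell\ge Q^2$. This also fixes
$L=4Q^2$.

A \emph{gadget} is a set consisting of two disjoint \emph{halves} $a$ and $b$, each with $N$ elements.
Let
$$u=\Big\lfloor\frac{Nz}{1+z}\Big\rfloor,\qquad \sigma=\frac{\sqrt{Nz}}{1+z},\qquad
K=\lfloor\sigma\rfloor .$$
For a subset $S$ of a gadget, let $s_a=|S\cap a|$, $s_b=|S\cap b|$, and
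$$\kappa(S)=\big((u-L-s_a)^++(u-L-s_b)^+-K\big)^+ .$$
Let $\nu$ be the distribution on the subsets of a gadget given by
$\nu(S)=z^{|S|}\theta^{\kappa(S)}/Z_0$, where $Z_0$ is the normalizing constant. It is symmetric in
the two halves. Set $p=\nu(s_a>u)$ and $p_2=\nu(s_a>u,\ s_b>u)$.

\begin{lemma}\label{l-gadget}
The following holds if $N$ is sufficiently large.
\begin{itemize}
\item[(1)] $p^2-p_2\ge 3/Q$.
\item[(2)] $2L\cdot\nu(|s_a-u|<L)\le 1/(8Q)$.
\item[(3)] $\E_\nu(s_a-u)^+\ge Q^2+1$ and $2\E_\nu(u-s_a)^+-\E_\nu\kappa\ge 3Q^2+1$.
\item[(4)] $K+L\le u\le N-L$.
\end{itemize}
\end{lemma}

\begin{proof}
Without the factor $\theta^{\kappa(S)}$, the variables $s_a$ and $s_b$ would be independent and
binomial with mean $Nz/(1+z)$ and variance $\sigma^2$. Consider this factor as a function of the point
$\big((s_a-u)/\sigma,(s_b-u)/\sigma\big)$. As $N\to\infty$, it tends to the indicator of the region
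that defines $\Omega$, locally uniformly outside the boundary of the region. By the central limit
theorem, the distribution of this point under $\nu$ converges weakly to that of $(\xi_1,\xi_2)$
conditioned on $\Omega$. So $p^2-p_2\to\gamma$ and $\nu(|s_a-u|<L)\to 0$, which gives (1) and (2).

For (3), observe that
$$(u-s_a)^++(u-s_b)^+-\kappa(S)\ge\min\big\{K,\ (u-s_a)^++(u-s_b)^+\big\}.$$
Each of the events $s_a\ge u+\sigma/2$ and $s_a\le u-\sigma/2$ has probability bounded away from zero.
Hence, both left sides in (3) tend to infinity. Part (4) is clear.
\end{proof}

Fix such $N$. We choose the remaining constants in the following order.
\begin{itemize}
\item Choose a rational $w_0\in[0,2]$ with $|w_0-2p|\le 1/(8Q^3)$.
\item Set $\mu=2\E_\nu(s_a-u)^++Q^2p_2$, and choose a rational $b_1$ with
      $\mu+3/(4Q)\le b_1\le\mu+5/(4Q)$.
\item Choose $c>0$ such that $c\le 1/(32Q^2N^2)$ and $\theta'^{\,1/(2Q)}\le e^{-c}$.
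\item Choose a distribution $\nu'$ with rational probabilities and the same support as $\nu$, such that
      $\KL(\nu'\|\nu)\le c/2$ and such that $R_0:=\E_{\nu'}(|S|+\kappa(S))$ is at most
      $\E_\nu(|S|+\kappa(S))+1$. Set $b_2=R_0-2(u-L)+K$.
\item Choose a positive multiple $m_0$ of $4Q$ such that $m_0w_0$, $m_0b_1$ and all the numbers
      $m_0\nu'(S)$ are integers.
\end{itemize}
Every subset $S$ of a gadget satisfies $2(u-L)-K\le|S|+\kappa(S)\le 2N$. The first inequality is strict
when $S$ is the whole gadget, which lies in the support of $\nu'$. Hence, $b_2>0$ and
$0<R_0\le 2N$.

The ground set $E_J$ of $M_J$ is the disjoint union of $m$ gadgets indexed by $I_J$. We identify
$\cH_J$ with the set of their halves. For $H\se\cH_J$, define
$$\psi_1(H)=b_1m+u|H|-G_J(H),\qquad \psi_2(H)=b_2m+(u-L)|H|-K\beta(H).$$
Both functions are integer-valued, and they are submodular by Lemma~\ref{l-super}. Adding an element to
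$H$ increases $\psi_1$ by at least $u-L$, and it increases $\psi_2$ by $u-L$ or $u-L-K$. So $\psi_1$,
$\psi_2$ and $\psi_1-\psi_2$ are non-decreasing. By Proposition~\ref{p-min}, the function
$\psi=\min\{\psi_1,\psi_2\}$ is submodular. Lemma~\ref{l-gadget}(3) gives
$\psi_1(\emptyset)=(b_1-Q^2w_0)m\ge 2m$, and therefore
\begin{equation}\label{eq-girth}
\psi(H)\ge m\cdot\min\{2,b_2\}>0\qquad\text{for every $H\se\cH_J$.}
\end{equation}
Let $M_J$ be the matroid that Proposition~\ref{p-matroid} associates with $\psi$, and let $r_J$ be its
rank function.

For $S\se E_J$, write $s_h=|S\cap h|$ for $h\in\cH_J$, and let $\kappa(S)$ be the sum of the values of
$\kappa$ over all gadgets. Set $R=R_0m$ and
$$D(S)=\max_{H\se\cH_J}\Big(\sum_{h\in H}(s_h-u)+G_J(H)\Big).$$

\begin{lemma}\label{l-rank}
Every $S\se E_J$ satisfies
$$r_J(S)=\min\big\{|S|,\ |S|+b_1m-D(S),\ R-\kappa(S)\big\},$$
and the rank of $M_J$ is $R$.
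\end{lemma}

\begin{proof}
The minimum of $\psi_1(H)+\sum_{h\notin H}s_h$ over $H$ is the second term by the definition of $D$. The
minimum of $\psi_2(H)+\sum_{h\notin H}s_h$ can be taken in each gadget separately. Apart from the
constant $b_2m$, a gadget contributes
$$\min\big\{\min\{s_a,u-L\}+\min\{s_b,u-L\},\ 2(u-L)-K\big\}=2(u-L)-K-\kappa .$$
This gives the third term.

Let $S=E_J$. The first term is $2Nm\ge R$, and the third term is $R$. Since $N-u\ge L$, the maximum that
defines $D(E_J)$ is attained at $H=\cH_J$, so the second term is $\psi_1(\cH_J)$. We have
$y_j(\cH_J)=0$ for every $j$, and thus $G_J(\cH_J)\le 3Q^2m$. By Lemma~\ref{l-gadget}(3),
\begin{align*}
\psi_1(\cH_J)/m&\ge 2\E_\nu(s_a-u)^++2u-3Q^2=2\E_\nu s_a+2\E_\nu(u-s_a)^+-3Q^2\\
&\ge 2\E_\nu s_a+\E_\nu\kappa+1\ge R_0 .
\end{align*}
Hence, $r_J(E_J)=R$.
\end{proof}

Each gadget of $E_J$ has two copies in $E_{J+1}$. For $X\se E_J$, let $\widetilde X\se E_{J+1}$ consist
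of both copies of each element of $X$.

\begin{lemma}\label{l-tower}
It holds that $r_{J+1}(\widetilde X)=2r_J(X)$ for every $X\se E_J$.
\end{lemma}

\begin{proof}
The function $H\mapsto\psi(H)+\sum_{h\notin H}|\widetilde X\cap h|$ on the subsets of $\cH_{J+1}$ is
submodular, and it is $\tau$-invariant by Lemma~\ref{l-double}. If $H$ minimizes it, then so does
$\tau(H)$, and by submodularity so does $H\cup\tau(H)$. Hence, the minimum is attained at a
$\tau$-invariant set. On such sets, Lemma~\ref{l-double} shows that the function is twice the
corresponding function for $M_J$ and $X$.
\end{proof}

\subsection{Oscillation of the Tutte polynomial}

From now on, $S$ is a random subset of $E_J$ whose intersections with the gadgets are independent and
have distribution $\nu$.

\begin{lemma}\label{l-deficiency}
The following holds if $J$ is sufficiently large.
\begin{itemize}
\item[(1)] If $J\equiv 0\pmod{\ell+1}$, then $D(S)\ge b_1m+m/(2Q)$ with probability at least
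           $1-e^{-cm}$.
\item[(2)] If $J\equiv\ell\pmod{\ell+1}$, then $D(S)\le b_1m$ with probability at least $1-e^{-cm}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H_S=\{h:s_h>u\}$ and $D_0(S)=\sum_h(s_h-u)^++G_J(H_S)$. Since $G_J$ is $L$-Lipschitz, every
$H\se\cH_J$ satisfies
$$\sum_{h\in H}(s_h-u)+G_J(H)\le D_0(S)+\sum_{h\in H\triangle H_S}\big(L-|s_h-u|\big).$$
Therefore, $D_0(S)\le D(S)\le D_0(S)+L\cdot|\{h:|s_h-u|<L\}|$, and Lemma~\ref{l-gadget}(2) gives
$$\E D_0(S)\le\E D(S)\le\E D_0(S)+\frac m{8Q}.$$
In the rest of the proof, $\beta$, $w$, $d_j$, $y_j$, $g_j$ and $A_j$ refer to the set $H_S$. Since
$\E\beta=p_2m$, we have
$$\E D_0(S)=\mu m+Q^2\,\E|w|+\sum_{j\in\Lambda_J}\E g_j .$$

Suppose that $J\equiv 0\pmod{\ell+1}$, that is, $J\in\Lambda_J$. The cells of level $J$ are single
gadgets. So $d_J$ counts the indices $i\in A$ such that the index differing from $i$ in the last bit
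belongs to $B$. Distinct gadgets are independent, so $\E d_J=p^2m$. By Lemma~\ref{l-gadget}(1),
$$\E g_J\ge(p^2-p_2)m-m/Q-\E|w|\ge 2m/Q-\E|w| .$$
Hence, $\E D(S)\ge\mu m+2m/Q$.

Suppose that $J\equiv\ell\pmod{\ell+1}$. Then $j\le J-\ell$ for every $j\in\Lambda_J$. By
Lemma~\ref{l-active} and the inequality $(t-1/Q)^+\le Qt^2/4$, we have
$g_j\le mQ\|A_j-A_{j-1}\|^2/4$. Each value of $A_{J-\ell}$ is the average of $2^\ell$ independent
indicators with mean $p$. So~\eqref{eq-energy} gives
$$\sum_{j\in\Lambda_J}\E g_j\le\frac{mQ}4\,\E\|A_{J-\ell}-p\|^2\le\frac{mQ}{16\cdot 2^\ell}
\le\frac m{16Q}.$$
The size of $H_S$ has mean $2pm$ and variance at most $m$. Thus,
$Q^2\E|w|\le m/(8Q)+Q^2\sqrt m\le m/(4Q)$ for large $J$. Altogether, $\E D(S)\le\mu m+m/(2Q)$.

Changing $S$ inside one gadget changes $D(S)$ by at most $2N$. By (F3), the probability that $D(S)$
deviates from its expectation by $m/(4Q)$ or more in a given direction is at most
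$\exp(-m/(32Q^2N^2))\le e^{-cm}$. Both statements now follow from the choice of $b_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-non}]
We show that the sequence $(M_J)_{J\in\N}$ has the required properties. We have $|M_J|=2Nm$, and
$r(M_J)/|M_J|=R_0/(2N)$ by Lemma~\ref{l-rank}.

The map $X\mapsto\widetilde X$ is a homomorphism of Boolean algebras. It preserves $\lambda$, and it
preserves $\rho$ by Lemma~\ref{l-tower}. Hence, if $\phi$ is quantifier-free, then the value of
$\sup_{X_1,\ldots,X_a}\phi$ in $M_J$ is non-decreasing in $J$. It is bounded, so it converges. The same
argument applies to infima. In particular, the sequence is quotient-convergent. (In the terminology
of~\cite{bblt1}, the normalized rank functions form a tower.)

By~\eqref{eq-girth}, every set of at most $m\cdot\min\{2,b_2\}$ elements of $M_J$ is independent. So,
for large $J$, each of the independence relations used in~\cite{kklm} is expressed in $M_J$ by a fixed
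formula that involves equality only. Finite sets of growing size with no structure form a first order
convergent sequence, and hence so do the matroids $M_J$.

It remains to estimate the Tutte polynomial. By Lemma~\ref{l-rank}, $R-\kappa(S)-r_J(S)\ge 0$ for every
$S$. So~\eqref{eq-tutte} can be rewritten as
$$T_{M_J}(x,y)=\big(z^{-R_0}Z_0\big)^m\,W_J,\qquad\text{where}\quad
W_J=\E\Big(\theta^{R-\kappa(S)-r_J(S)}\,\theta'^{\,|S|-r_J(S)}\Big).$$
The random variable in the definition of $W_J$ takes values in $[0,1]$. Assume that $J$ is large.

Let $J\equiv 0\pmod{\ell+1}$. Since $|S|-r_J(S)\ge D(S)-b_1m$, Lemma~\ref{l-deficiency}(1) gives
$$W_J\le e^{-cm}+\theta'^{\,m/(2Q)}\le 2e^{-cm}.$$

Let $J\equiv\ell\pmod{\ell+1}$. Suppose that the intersections of $S$ with the gadgets have empirical
distribution $\nu'$, and that $D(S)\le b_1m$. Then $|S|+\kappa(S)=R$, and Lemma~\ref{l-rank} gives
$r_J(S)=|S|=R-\kappa(S)$. So the random variable equals $1$. By (F4) and
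Lemma~\ref{l-deficiency}(2),
$$W_J\ge(m+1)^{-4^N}e^{-cm/2}-e^{-cm}\ge e^{-2cm/3}.$$

Consequently, the upper and the lower limit of $|M_J|^{-1}\log T_{M_J}(x,y)$ differ by at least
$c/(6N)$.
\end{proof}

\section{Concluding remarks}

Lemmas~\ref{l-rounds} and~\ref{l-derandomize} use only that the setfunction is Lipschitz, so they apply
to other structures too. For example, if $\rho$ is replaced by the normalized cut function of a graph,
they show that the free energy of the Ising model on graphs of bounded degree is approximated by
sentences with two blocks of quantifiers, at every temperature and for either sign of the
interaction. Theorem~\ref{thm-count} can also be applied repeatedly. Hence, adding the operation
$\phi\mapsto|M|^{-1}\log\sum_Xe^{|M|\phi}$ to the logic does not change the notion of rank convergence.

We do not know whether the matroids in Theorem~\ref{thm-non} can be chosen representable over some
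field. The proof of Lemma~\ref{l-super} lets all the scales share one copy of $Q^2g_*$, and we see no
linear counterpart of this step. So it is possible that the number of bases has a growth rate along
every quotient-convergent sequence of binary matroids whose rank is proportional to their size.

Finally, we have normalized all quantities by the number of elements. When $r(M_n)=o(|M_n|)$, as for
the graphic matroids of complete graphs, the growth rate of the number of bases is zero on this
scale. It would be interesting to find an analogue of Theorem~\ref{thm-tutte} with an error of
$\eps\,r(M)$ for such matroids.

\end{document}
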